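\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Lk}{{\rm Lk}}
\newcommand{\df}{{\rm def}}
\newcommand{\Po}{{\rm Po}}

\begin{document}

\title{The freeness threshold and the giant free factor\\ of a random 2-complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sharp threshold at which the fundamental group of a Linial--Meshulam random 2-complex $Y$ ceases to be free. For $p=c/n$ this group was known to be free when $c<\gamma=2.455\ldots$ and not free when $c>2.753\ldots$, a.a.s. We prove that it is not free for every $c>\gamma$, which answers a question of Newman. Moreover, for $c>\gamma$ the group is a.a.s.\ the free product of a single one-ended hyperbolic group and a free group. We compute the asymptotic rank of the free factor, which jumps at $\gamma$. The proofs use a metric of negative curvature and the stability of the core of $Y$ under arbitrary deletion of a small proportion of the faces.
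\end{abstract}

\section{Introduction}

A graph is a forest exactly when it has no homology in dimension one, and exactly when it can be reduced to its vertices by removing leaves. For 2-complexes the corresponding properties are different, and random complexes give a way of comparing them.

We work in the model $Y(n,p)$ of Linial and Meshulam \cite{LM}. A random complex $Y\in Y(n,p)$ has $n$ vertices and all $\binom n2$ edges, and it contains each triangle independently with probability $p$. An event holds {\it asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$. The study of $\pi_1(Y)$ was begun by Babson, Hoffman and Kahle \cite{BHK}, who proved that it is hyperbolic for $p\ll n^{-1/2-\epsilon}$.

Costa, Farber and Kappeler \cite[Theorem 1]{CFK} showed that for $p\ll n^{-1}$ the complex $Y$ a.a.s.\ collapses to a graph, so that $H_2(Y)=0$ and $\pi_1(Y)$ is free. The exact ranges of collapsibility and of the vanishing of real homology are now known. Let $p=c/n$ and disregard the few boundaries of tetrahedra contained in $Y$. Collapsibility is lost at
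$$\gamma=\min_{0<y<1}\frac{-\ln(1-y)}{y^2}=2.455\ldots,$$
by the work of Aronshtam, Linial, \L uczak, Meshulam and Peled \cite{ALLM,AL,LP2}. The group $H_2(Y;\mathbb R)$ becomes nonzero at the larger constant $c_2=2.753\ldots$, see Linial and Peled \cite{LP1}.

The range of freeness remained open. Costa and Farber \cite{CF} proved that $\pi_1(Y)$ is not free for $c>3$. Newman \cite{N} proved that it is free for $c<\gamma$ and not free for $c>c_2$, and asked whether the threshold is $\gamma$, $c_2$, or neither. Both proofs of non-freeness find a nonzero class in $H_2(\pi_1(Y);\mathbb R)$, and below $c_2$ there is no such class.

Our first result closes the gap.

\begin{theorem}\label{main1}
Let $p=c/n$, where $c>\gamma$ is a constant. Then the fundamental group of $Y\in Y(n,p)$ is not free, and has cohomological dimension two, a.a.s.
\end{theorem}

Together with \cite{N}, this shows that the sharp threshold for freeness is $\gamma/n$. We make no claim about the critical value $c=\gamma$.

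Our second result describes the group above the threshold. Let $x=x(c)$ be the largest root of $x=1-\exp(-cx^2)$, and put
$$\rho(c)=(1-x)(1+cx^2)-\frac c3\,(1-x^3).$$

\begin{theorem}\label{main2}
Let $p=c/n$, where $c>\gamma$ is a constant. Then a.a.s.
$$\pi_1(Y)\cong G*F_r,$$
where $G$ is a one-ended torsion-free hyperbolic group and $F_r$ is free of rank $r=(\rho(c)+o(1))\binom n2$.
\end{theorem}

For $c<\gamma$ the whole group is free of rank $(1-c/3+o(1))\binom n2$. Thus the normalized rank of the free factor drops from about $0.18$ to about $0.12$ at $c=\gamma$. The closest earlier structure theorem is due to Hoffman, Kahle and Paquette \cite{HKP}: in the denser range $p\ge(1+\epsilon)\log n/n$, the group is the free product of a free group and a group with property (T).

The proofs have a geometric part and a probabilistic part. In \S\ref{secmetric} we put a negatively curved metric on $Y$, after removing one face from each tetrahedron. We then give a condition on the links of a subcomplex which produces a one-ended subgroup. This adapts the punctured link criterion of Brady, McCammond and Meier \cite{BMM} to subcomplexes which need not be $\pi_1$-injective. The condition can be enforced by deleting faces, but every deletion may set off a chain of collapses. In \S\S\ref{secsmall}--\ref{secres} we show that these collapses destroy only a small part of the core, however the deleted faces are chosen. Here we use the Poisson tree of \cite{ALLM}, and Riordan's idea \cite{R} of requiring a branching within boundedly many steps, which was applied to complexes in \cite{LP2}.

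\vskip 0.4cm
{\bf\noindent Basic Definitions}
\vskip 0.2cm

A {\it face} is a 2-simplex. We identify a set $S$ of faces with the pure complex it generates, and write $|S|$, $e(S)$, $v(S)$ for its numbers of faces, edges and vertices. We call $S$ {\it closed} if each of its edges lies in at least two of its faces. The {\it core} $C(S)$ of a finite complex is its largest closed set of faces. It consists of the faces which remain when one repeatedly collapses a face through an edge lying in no other face.

Two distinct faces are {\it adjacent} if they share an edge. {\it Distance} between faces, {\it strong connectivity} and {\it strong components} refer to this relation. A {\it strip} of length $j$ is a sequence of faces $\sigma_0,\dots,\sigma_j$ in which consecutive faces are adjacent and consecutive common edges are distinct.

The link of a vertex $u$ in $S$ is denoted $\Lk_S(u)$. A {\it wheel} with centre $u$ is the cone over a cycle in the link of $u$. The cycle is its {\it rim}, and the edges at $u$ are its {\it spokes}.

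Throughout, $c>0$ is fixed and $Y\in Y(n,c/n)$. Constants may depend on $c$.

\section{Subcomplexes of bounded size}

The faces of a strongly connected complex $S$ can be listed, starting with any strongly connected subcomplex, so that each face after the first is adjacent to an earlier one. In every such list the number of faces bringing no new vertex equals the {\it defect}
$$\df(S)=|S|+2-v(S).$$
Hence the defect is monotone under inclusion of strongly connected complexes. If $\df(S)=0$ then the incidence graph of the edges and faces of $S$ is a tree. The cone over a connected graph $L$ has defect $b_1(L)$.

A face is {\it $m$-regular} if every strongly connected $S\subset Y$ with $|S|\le m$ which contains it has defect zero.

\begin{lemma}\label{basic}
For fixed $m$ there is a constant $A$ such that a.a.s.:
\begin{enumerate}
\item[(a)] $|Y|=(c/6+o(1))n^2$, and every vertex lies in at most $cn$ faces;
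\item[(b)] among the strongly connected subcomplexes with at most $m$ faces, none has defect above $2$ and at most $\log n$ have defect $2$;
\item[(c)] every vertex lies in at most $n^{3/4}$ faces which are not $m$-regular;
\item[(d)] every vertex set $H$ meets at most $An|H|+n^{7/4}$ strongly connected subcomplexes with at most $m$ faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Chernoff's inequality gives (a). The expected number of copies of a fixed $S$ is $O(n^{2-\df(S)})$, which gives (b).

Let $R_u$ count the strongly connected subcomplexes with at most $m$ faces containing the vertex $u$, and let $Q_u$ count those of positive defect. Only pairs sharing a face contribute to the variances, and the union of such a pair is a complex of the same kind with at most $2m$ faces. So $Q_u$ has mean and variance $O(1)$, while $R_u$ has mean and variance $O(n)$. Therefore $\P(mQ_u>n^{3/4})=O(n^{-3/2})$, giving (c), and $\E\sum_u|R_u-\E R_u|=O(n^{3/2})$, giving (d).
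\end{proof}

By (b), a.a.s.\ $Y$ contains at most $\log n$ boundaries of tetrahedra, and no two share a face. Let $Y^\circ$ be obtained from $Y$ by removing the interior of the lexicographically first face of each. Then $\pi_1(Y^\circ)=\pi_1(Y)$.

\begin{lemma}\label{wheels}
For fixed $m$, a.a.s.\ every strongly connected $S\subset Y^\circ$ with $|S|\le m$ satisfies $\sum_u b_1(\Lk_S(u))\le2$.
\end{lemma}

\begin{proof}
We may assume that $S$ contains a wheel $W$. For $W$ the sum is $1$. List the faces of $S$ starting with $W$. A face bringing a new vertex does not change the sum. Since $\df(W)=1$ and $\df(S)\le2$, at most one further face $\sigma$ brings no new vertex. If $\sigma$ brings a new edge, then the links of the two ends of that edge gain only pendant edges, and the sum grows by at most one.

Suppose that all edges of $\sigma$ are already present. Each vertex added after $W$ and before $\sigma$ has just two earlier neighbours, and it already spans a face with them. Thus $\partial\sigma$ lies in $W$, and it must be the rim. Then $W\cup\sigma$ is the boundary of a tetrahedron, which is impossible in $Y^\circ$.
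\end{proof}

We shall also use the local description of $Y$ from \cite{ALLM}, see also \cite[\S3]{LP2}. The {\it Poisson tree} is grown from a root edge by attaching to every edge an independent $\Po(c)$ number of faces, each with a new vertex. The neighbourhoods of bounded radius of finitely many given edges of $Y$ converge jointly in distribution to those of independent Poisson trees. Indeed, in the exploration each edge spans a face with a given old vertex with probability $O(1/n)$, and with an asymptotically $\Po(c)$ number of new vertices. The same holds for the other faces if finitely many given faces are conditioned to be present.

Chebyshev's inequality now gives the following {\it local law}. The proportion of the edges, of the faces, or of the 4-cycles of edges of $Y$ which have a given property of bounded radius converges in probability to the value computed on independent Poisson trees.

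\section{Curvature and one-ended subgroups}\label{secmetric}

If the faces of a complex are Euclidean or hyperbolic triangles, its links are metric graphs whose edge lengths are the angles. The complex is locally CAT(0), respectively locally CAT($-1$), if every cycle in every link has length at least $2\pi$, see \cite[II.5.2, II.5.6]{BH}.

Let $\theta$ be the least angle of a nondegenerate Euclidean triangle with sides in $\{1,\,1.6,\,1.95,\,2.5\}$, and let $\ell=\lceil2\pi/\theta\rceil$.

\begin{theorem}\label{metric}
A.a.s.\ the faces of $Y^\circ$ can be made into Euclidean triangles with angles at least $\theta$ so that every cycle in every link is longer than $2\pi$. In particular, $Y^\circ$ is aspherical and $\pi_1(Y)$ is torsion-free and hyperbolic.
\end{theorem}

The last sentence was known \cite{BHK,CF}, but we shall need the metric itself.

\begin{proof}
Call a wheel {\it short} if it has at most $\ell$ faces. Only the angle sums at the centres of short wheels need attention. Lemma \ref{wheels} with $m=3\ell+1$ gives:

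\smallskip
$(*)$ {\it If short wheels $W,W'$ with different centres share an edge, then no third short wheel shares an edge with $W\cup W'$ or with a face adjacent to it.}
\smallskip

Give length $1$ to all spokes of short wheels and length $1.95$ to all other edges. A face of a short wheel $W$ has central angle $60^\circ$ if its rim edge has length $1$, and more than $154^\circ$ otherwise. By $(*)$, the rim edges of $W$ of length $1$ are spokes of a single short wheel $W'$, so there are at most two of them. The angle sum therefore exceeds $360^\circ$, except when $W$ has three faces and two rim edges of length $1$.

In the exceptional case let $W$ have centre $u$ and rim $wab$, where $w$ is the centre of $W'$. By Lemma \ref{wheels}, the link of $w$ in $W\cup W'$ has only one cycle, so the path $aub$ is part of the rim of $W'$. This rim has length at least four, since $Y^\circ$ contains no boundary of a tetrahedron. Write it as $\ldots a',a,u,b,b'\ldots$, where possibly $a'=b'$. Change the lengths of $wa,wb$ to $1.6$ and those of $aa',bb'$ to $2.5$. By the law of cosines,
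$$\angle auw=\angle buw>106^\circ,\quad \angle awu=\angle bwu>36^\circ,\quad \angle awa'=\angle bwb'>147^\circ,$$
and still $\angle aub>154^\circ$. The angle sums of both $W$ and $W'$ now exceed $360^\circ$. By $(*)$, these changes affect no other short wheel.

The only triple of our lengths violating the strict triangle inequality is $(1,1,2.5)$. Suppose that a face $aa'z$ has these sides. By $(*)$ the edge $a'z$ is a spoke of $W$ or $W'$, so $z=w$. But $aw$ has length $1.6$. The same applies to $bb'$, so all faces are nondegenerate.

Finally, scale all lengths by a small factor and use hyperbolic triangles. The strict inequalities persist, so $Y^\circ$ also has a locally CAT($-1$) metric.
\end{proof}

From now on $Y^\circ$ carries the Euclidean metric. A {\it cap} at a vertex $u$ is an open ball of radius $\pi/2$ about any point of $\Lk_{Y^\circ}(u)$. A cap is connected and contains no cycle.

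The universal cover $\tilde Y$ of $Y^\circ$ is CAT(0). Fix a vertex $o\in\tilde Y$. The function $d(o,\cdot)$ is convex and has a unique minimum on each segment. For $z\ne o$ let $B_z$ be the set of directions at $z$ making an angle less than $\pi/2$ with $[z,o]$. If $z$ is a vertex then $B_z$ is a cap. For $z'\ne z$ we have, by \cite[II.1.7, II.2.4]{BH}:
\begin{enumerate}
\item[(G1)] if $d(o,z')\le d(o,z)$, then the direction of $[z,z']$ lies in $B_z$;
\item[(G2)] if $z$ is the point of $[z,z']$ nearest to $o$, then this direction is not in $B_z$.
\end{enumerate}

\begin{definition}
A closed complex $K\subset Y^\circ$ is called solid if for every vertex $u$, every component $L$ of $\Lk_K(u)$ and every cap $B$ at $u$, any two vertices of $L$ outside $B$ are joined by a path in $L\setminus B$.
\end{definition}

Strong components of a solid complex are solid. Let $K^*$ be obtained from $K$ by splitting every vertex into one copy for each component of its link.

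\begin{theorem}\label{oneend}
If $K\subset Y^\circ$ is nonempty, strongly connected and solid, then the image $\Lambda$ of $\pi_1(K^*)\to\pi_1(Y^\circ)$ is one-ended.
\end{theorem}

\begin{proof}
Let $\hat K$ be the cover of $K^*$ corresponding to the kernel. The group $\Lambda$ acts freely and cocompactly on $\hat K$, and there is an equivariant map $\iota:\hat K\to\tilde Y$. This map is injective on links. It is also finite-to-one, since $\Lambda$ acts freely on $\tilde Y$. So the function $f(z)=d(o,\iota z)$ is proper.

If $\hat K$ were finite, then by convexity and (G1) the link of a vertex maximizing $f$ would lie in a cap. But every link of $\hat K$ contains a cycle. Hence $\hat K$ is infinite. It remains to show that, for every $t$, any two vertices in $\{f>t\}$ are joined by an edge path in $\{f>t\}$.

Among the edge paths joining them choose one on which the minimum $\mu$ of $f$ is largest. This is possible because, by properness, only finitely many values of $\mu$ occur. Suppose that $\mu\le t$. We reroute the path at each passage through a point $z$ with $f(z)=\mu$. No edge contains two such points, so the changes do not interfere.

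Let $z$ be interior to an edge. The directions at $\iota z$ form arcs of length $\pi$ with common ends, one arc for each face. By (G2), $B_{\iota z}$ is the interior of one of these arcs. Since $\hat K$ is closed, it has a face on this edge which corresponds to another arc. Replace the edge by the other two sides of that face. By (G1), $f>\mu$ on them.

Let $z$ be a vertex, with neighbours $a,b$ on the path. If $\iota z\neq o$, then by (G2) the directions of $a$ and $b$ lie outside the cap $B_{\iota z}$. As $K$ is solid, they are joined in $\Lk_{\hat K}(z)$ by a path avoiding the cap. Replace $azb$ by the corresponding edge path of $\hat K$. By (G1), $f>\mu$ on it. If $\iota z=o$, any path from $a$ to $b$ in the connected graph $\Lk_{\hat K}(z)$ will do.

The new path lies in $\{f>\mu\}$, a contradiction.
\end{proof}

\section{Subcomplexes of small density}\label{secsmall}

A set of faces is {\it $\eta$-light} if every vertex lies in at most $\eta n$ of them. We first show that a light complex has almost twice as many edges as faces.

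\begin{lemma}\label{light}
For $0<\epsilon\le1/3$ there is $\eta>0$ such that a.a.s.\ every $\eta$-light $S\subset Y^\circ$ satisfies:
\begin{enumerate}
\item[(a)] $e(S)\ge(2-\epsilon)|S|$, if $S$ is strongly connected and $|S|>10/\epsilon$;
\item[(b)] $e(S)\ge(2-\epsilon)|S|-\log n$ and $e(S)\ge\frac53|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count the possible counterexamples to (a) with $t$ faces. Choose a first face, in at most $n^3$ ways. Process the edges in order of appearance, listing for each edge the faces on it which are not yet listed. The numbers of faces listed at the successive edges form a sequence of at most $3t$ nonnegative integers with sum $t-1$, which can be chosen in at most $16^t$ ways. Each face is then specified by its third vertex.

Mark the faces which bring fewer than two new edges; there are at most $2^t$ markings. The third vertex of a marked face is already a neighbour of an end of the current edge. So it has at most $\alpha_tn$ possible values, where $\alpha_t=\min(4\eta,(t+2)/n)$. If $j$ faces are marked then $e(S)\ge2t+1-2j$, whence $j>\epsilon t/2$. For $\eta<1/4$ the expected number of counterexamples is thus at most
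$$n^3\,32^t\,n^{t-1}\alpha_t^{\epsilon t/2}(c/n)^t=n^2\big(32c\,\alpha_t^{\epsilon/2}\big)^t.$$
The sum over $10/\epsilon<t\le\sqrt n$ is $O(n^{-1/2})$. If $\eta$ is small, the term for each $t>\sqrt n$ is at most $n^22^{-t}$. This proves (a).

Let $S$ be strongly connected with $|S|\le10/\epsilon$. In a closed complex every link contains a cycle, so by Lemma \ref{wheels} $S$ has no nonempty closed subcomplex. Hence $b_2(S)=0$ and $\chi(S)\le1$, that is, $e(S)\ge2|S|+1-\df(S)$. By Lemma \ref{basic}(b) we get $e(S)\ge2|S|$, apart from at most $\log n$ exceptions. These have $|S|\ge3$ and $e(S)\ge2|S|-1$. Summing over strong components gives (b).
\end{proof}

A complex with few faces need not be light, since it may contain whole stars of vertices. The next lemma handles such vertices.

\begin{lemma}\label{strips}
For every $k\ge1$ and $\eta>0$ there is $\zeta>0$ such that a.a.s.\ the following holds. For every set $H$ of at most $\zeta n$ vertices there is a set $P_H$ of faces of $Y$, each with exactly one vertex in $H$, such that:
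\begin{enumerate}
\item[(a)] every $u\in H$ lies in at most $\eta n$ faces outside $P_H$;
\item[(b)] the strips in $Y$ of lengths $1,\dots,k$ which start at a face of $P_H$, and first cross the edge opposite to its vertex in $H$, have pairwise distinct last faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y-u$ be the subcomplex induced on the vertices other than $u$. Let $E(u,H)$ be the set of its edges which meet $H$, or which lie in a strongly connected subcomplex of $Y-u$ with at most $2k$ faces meeting $H$. Define $P_H$ to be the set of $(2k+1)$-regular faces $uab$ with $u\in H$ and $ab\notin E(u,H)$.

By Lemma \ref{basic}(d), a.a.s.\ $|E(u,H)|\le A'\zeta n^2$ for all $u$ and $H$, where $A'$ does not depend on $\zeta$. For fixed $u$ and $H$, the set $E(u,H)$ is independent of the faces at $u$. The probability that it satisfies this bound and that at least $\eta n/2$ of its edges span a face with $u$ is therefore at most $(6A'c\zeta/\eta)^{\eta n/2}$. For small $\zeta$ this is below $4^{-n}$. A union bound over $u$ and $H$, together with Lemma \ref{basic}(c), gives (a).

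Consider a strip as in (b) starting at $\sigma=uab$. Its union has defect zero, so its faces are distinct and each brings a new vertex. The faces after $\sigma$ therefore avoid $u$. Since $ab\notin E(u,H)$, they avoid all of $H$.

Let a second such strip start at $\sigma'=u'a'b'$, with $u'\in H$, and have the same last face. The union $S$ of the two strips has at most $2k+1$ faces, so $\df(S)=0$. Suppose that $\sigma'\ne\sigma$. Then $\sigma'$ brings a new vertex to the strongly connected complex $S\setminus\{\sigma'\}$. This vertex is $u'$, so $u'\ne u$. Now $S\setminus\{\sigma\}$ is a strongly connected subcomplex of $Y-u$ containing $ab$ and $u'$, a contradiction. Thus $\sigma'=\sigma$, and the strips coincide because the incidence graph of $S$ is a tree.
\end{proof}

The following consequence extends the absence of small cores \cite[Theorem 4.1]{ALLM} to covering spaces.

\begin{corollary}\label{covers}
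There is $\tau_0>0$ such that a.a.s.\ the following holds. If $Z$ is a finite closed subcomplex of a covering space of $Y^\circ$, and $N$ is a set of at most $\tau_0n^2$ faces of $Y$, then at least $|Z|/20$ faces of $Z$ project outside $N$. In particular, every nonempty closed subcomplex of $Y^\circ$ has more than $\tau_0n^2$ faces.
\end{corollary}

\begin{proof}
Take $\eta$ from Lemma \ref{light} with $\epsilon=1/3$, take $\zeta$ from Lemma \ref{strips} with $k=20$, and put $\tau_0=\eta\zeta/3$. We may assume that $N\subset Y^\circ$. Let $H$ be the set of vertices lying in more than $\eta n$ faces of $N$. Then $|H|\le\zeta n$, and $N\setminus P_H$ is $\eta$-light.

Since $Z$ is closed, each of its faces over $P_H$ starts strips in $Z$ of all lengths $1,\dots,20$ which project to strips as in Lemma \ref{strips}(b). A lift of a strip is determined by its last face, so all these strips end in distinct faces. Hence at most $|Z|/20$ faces of $Z$ lie over $P_H$.

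Let $S_j$ be the set of faces of $N\setminus P_H$ having at least $j$ preimages in $Z$. Each edge of $S_j$ also has at least $j$ preimages in $Z$. The number of faces of $Z$ over $N\setminus P_H$ is therefore
$$\sum_{j\ge1}|S_j|\le\frac35\sum_{j\ge1}e(S_j)\le\frac35\,e(Z)\le\frac9{10}|Z|,$$
where the last step uses that $Z$ is closed. At least $|Z|/20$ faces remain.
\end{proof}

\section{Resilience of the core}\label{secres}

For the rest of the paper $c>\gamma$. Put $\phi(y)=1-\exp(-cy^2)$. The function $-\ln(1-y)/y^2$ is strictly convex on $(0,1)$ and tends to infinity at both ends. So the set where $\phi(y)>y$ is an open interval with right endpoint $x$, and $x$ depends continuously on $c$.

\begin{theorem}\label{res}
For every $\epsilon>0$ there is $\delta>0$ such that a.a.s.\ every set $D$ of at most $\delta n^2$ faces satisfies $|C(Y\setminus D)|\ge(cx^3/6-\epsilon)n^2$.
\end{theorem}

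\begin{proof}
{\it Step 1: heights.} By the mean value theorem we can choose $y<x$ with
$$\phi(y)>y,\qquad\phi'(y)<1,\qquad cy^3/6>cx^3/6-\epsilon/3.$$
Put $\lambda=cy^2$, $y_0=\P(\Po(\lambda)\ge2)$ and $y_{j+1}=y_0+c\exp(-\lambda)y_j^2$. The function $s\mapsto y_0+c\exp(-\lambda)s^2-s$ decreases on $[0,y]$ to the positive value $\phi(y)-y$. So there is a first index $J$ with $y_J\ge y$.

A {\it flag} is a pair $(a,\sigma)$ consisting of a face $\sigma$ of $Y$ and an edge $a$ of $\sigma$. We define heights $h_i(a,\sigma)\in\{0,\dots,J,\infty\}$, starting from $h_0=0$. Given $h_i$, the {\it value} of a face $\sigma'\ne\sigma$ containing $a$ is the larger of the heights of the two flags of $\sigma'$ at its other edges. Call $\sigma'$ a {\it support} of $(a,\sigma)$ if its value is finite. Set
$$h_{i+1}(a,\sigma)=\begin{cases}0&\text{if there are at least two supports,}\\ j+1&\text{if there is exactly one support, of value }j<J,\\ \infty&\text{otherwise.}\end{cases}$$
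This rule is monotone, so $h_0\le h_1\le\cdots$.

Let $\nu$ be the law on heights with $\nu[0,j]=y_j$ for $j<J$ and $\nu[0,J]=y$. On the Poisson tree, independent inputs with law $\nu$ give $\Po(\lambda)$ supports, and the output is at most $j$ with probability $y_j$, for every $j\le J$. So the output is stochastically at most $\nu$. By induction the same holds for every $h_i$, which is therefore finite with probability at least $y$. By the local law, for each fixed $i$, a.a.s.
\begin{equation}\label{many}
\text{at least }(cx^3/6-\epsilon/3)n^2\text{ faces have three flags with finite }h_i.
\end{equation}

{\it Step 2: constants.} Put $\beta=3^{-J-1}$, and take $\eta$ from Lemma \ref{light} with parameter $\beta/2$. Fix an integer $k\ge320c/(\beta^2\eta)$, and take $\zeta$ from Lemma \ref{strips} with parameters $k$ and $\beta\eta/20$. Let $t=\lfloor\min(\epsilon,\eta\zeta)n^2/3\rfloor$. The constant $\delta$ will be small in terms of all these constants.

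The height of a flag changes at most $J+1$ times. So for some $i\le3(J+1)c/\delta$, at most $\delta n^2$ faces have a flag with $h_i\ne h_{i+1}$. We may assume (\ref{many}) for all $i$ in this bounded range. Given $D$, add to it these faces and those of $Y\setminus Y^\circ$. This can only shrink the core, and now $|D|\le3\delta n^2$. From here on, heights and supports refer to $h_i$.

Collapse $Y\setminus D$ to its core, one face at a time. Let $a_\sigma$ be the edge through which $\sigma$ is removed; these edges are distinct. Put $h(\sigma)=h_i(a_\sigma,\sigma)$, and let $R$ be the set of removed faces with $h(\sigma)<\infty$. A face counted in (\ref{many}) survives unless it lies in $R\cup D$. So it suffices to prove that $|R|<t$. Suppose not, and let $T$ consist of the first $t$ faces of $R$ in the order of removal.

{\it Step 3: $T$ has few edges.} Let $\sigma\in T$, and let $\sigma'\notin D$ be a support of $(a_\sigma,\sigma)$. Then $\sigma'$ was removed before $\sigma$, through an edge other than $a_\sigma$. Hence $\sigma'\in T$. Since $h_{i+1}(a_\sigma,\sigma)=h(\sigma)$, the flag has at least one support, and at least two if $h(\sigma)=0$. Choose one support and call it the {\it parent} of $\sigma$. If $h(\sigma)>0$ and the parent is in $T$, then the parent has smaller $h$. A face is the parent of at most three faces.

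Suppose that $T'\subset T$ and a set of faces $D'$ are such that, for each $\sigma\in T'$, all supports of $(a_\sigma,\sigma)$ lie in $T'\cup D'$. We claim that
\begin{equation}\label{few}
e(T'\cup D')\le(2-\beta)|T'|+4|D'|.
\end{equation}
Let $T'_0=\{\sigma\in T':h(\sigma)=0\}$. From any face of $T'$, passing to the parent at most $J$ times leads to $T'_0\cup D'$. So $\beta|T'|\le|T'_0|+|D'|$. For $\sigma\in T'$ the edge $a_\sigma$ lies in at least two faces of $T'\cup D'$, and in at least three if $\sigma\in T'_0$. Thus
$$e(T'\cup D')\le3(|T'|+|D'|)-|T'|-|T'_0|,$$
and (\ref{few}) follows. In particular, (\ref{few}) holds for the pair $T,D$.

{\it Step 4: most of $T$ is light.} Let $H$ be the set of vertices lying in more than $\eta n$ faces of $T$, so that $|H|\le\zeta n$. For $u\in H$ let $T_u$ consist of the first $\lfloor\eta n\rfloor$ faces of $T$ containing $u$, and put
$$X_u=\{\sigma\in T_u:u\notin a_\sigma\},\qquad D_u=\{\sigma\in D:u\in\sigma\}.$$
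Inequality (\ref{few}) applies to $T'=T_u\setminus X_u$ and $D'=X_u\cup D_u$. Since $T_u$ is $\eta$-light, Lemma \ref{light}(b) gives
$$(2-\beta/2)|T_u|-\log n\le e(T_u)\le(2-\beta)|T_u|+4(|X_u|+|D_u|).$$
So $|X_u|+|D_u|\ge\beta\eta n/10$. The sets $X_u\cap P_H$ are disjoint, and by Lemma \ref{strips}(a) their union $X$ satisfies
$$|X|\ge\beta\eta n|H|/20-3|D|.$$

For all but at most $3^{k+1}|D|$ faces of $X$, the first $k$ successive parents lie in $T$. Such a face and its successive parents form a strip as in Lemma \ref{strips}(b), so all these parents are distinct. Hence $|X|\le t/k+3^{k+1}|D|$. By Lemma \ref{basic}(a), the number of faces meeting $H$ is at most
$$cn|H|\le\frac{20c}{\beta\eta}\Big(\frac tk+3^{k+2}|D|\Big)\le\frac{\beta t}8,$$
provided that $\delta$ is small.

The faces of $T$ which avoid $H$ form an $\eta$-light set. Lemma \ref{light}(b) and (\ref{few}) now give
$$(2-3\beta/4)t-\log n\le e(T)\le(2-\beta)t+12\delta n^2,$$
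which is false for small $\delta$.
\end{proof}

Write $C=C(Y)$ and $q=\P(\Po(cx^2)\ge2)=1-(1-x)(1+cx^2)$. The numbers of faces and edges in the next statement were found in \cite[Theorem 1.1]{LP2}.

\begin{corollary}\label{core}
A.a.s.\ $|C|=(cx^3/6+o(1))n^2$ and $e(C)=(q/2+o(1))n^2$. Moreover, the number of edges of $C$ between disjoint vertex sets $U,V$ is $q|U||V|+o(n^2)$, uniformly in $U$ and $V$.
\end{corollary}

\begin{proof}
Call every flag $0$-alive. Call $(a,\sigma)$ $(i+1)$-alive if $a$ lies in another face whose other two flags are $i$-alive. On the Poisson tree a flag is $i$-alive with probability $x_i$, where $x_0=1$ and $x_{i+1}=\phi(x_i)$, so that $x_i\downarrow x$.

Let $A_i$ be the set of faces with three $i$-alive flags. Then $C\subset A_i$ and $|A_i|=(cx_i^3/6+o(1))n^2$. With Theorem \ref{res} this determines $|C|$. It also shows that $A_i$ and $C$ differ in at most $\epsilon_in^2$ faces and edges, where $\epsilon_i\to0$.

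By the local law the 1-skeleton of $A_i$ has edge density $q_i+o(1)$ and 4-cycle density $q_i^4+o(1)$, where
$$\P(\Po(cx_i^2)\ge2)\le q_i\le\P(\Po(cx_{i-1}^2)\ge2).$$
By the theorem of Chung, Graham and Wilson \cite{CGW}, these two densities imply that there are $q_i|U||V|+o(n^2)$ edges between any disjoint sets $U,V$. Now let $i\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We show that almost all of the core is contained in a solid subcomplex.

\begin{lemma}\label{prune}
For every $\epsilon>0$ there are constants $\Delta$, $M$ and $g>60\Delta M$ such that a.a.s.\ $Y^\circ$ contains a solid complex $K$ with the following properties:
\begin{enumerate}
\item[(a)] $|C\setminus K|\le\epsilon n^2$, and all faces of $K$ are $g$-regular;
\item[(b)] every link $\Lk_K(u)$ has at most $M$ components, and every cap at $u$ meets at most $\Delta$ of its edges.
\end{enumerate}
\end{lemma}

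\begin{proof}
By Theorem \ref{res} and Corollary \ref{core}, there is $\delta>0$ such that deleting any $\delta n^2$ faces shrinks the core by at most $\epsilon n^2$ faces. Call a face {\it crowded} if more than $\Delta$ faces lie within distance $\ell$ of it. By the local law we can choose $\Delta$ so that a.a.s.\ at most $\delta n^2/4$ faces are crowded. Put $\epsilon'=\min(1/3,\delta/(8c))$, take $\eta$ from Lemma \ref{light} with parameter $\epsilon'$, and let $M=c/\eta$. Choose an integer
$$g>\max(60\Delta M,\ 2\Delta,\ 10/\epsilon',\ 8c\Delta/\delta).$$

Initially let $D$ consist of the faces which are crowded or not $g$-regular. It contains $Y\setminus Y^\circ$, and $|D|\le\delta n^2/2$ by Lemma \ref{basic}(c). Put $K=C(Y\setminus D)$. A cap has diameter at most $\pi$ and link edges have length at least $\theta$. So a cap which meets $\Lk_K(u)$ meets at most $\Delta$ edges of $\Lk_{Y^\circ}(u)$.

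Apply the following two moves for as long as possible, recomputing $K=C(Y\setminus D)$ after each. Here $L$ is a component of some $\Lk_K(u)$, and its edges are identified with faces at $u$.
\begin{enumerate}
\item[(I)] If $e(L)\le\eta n$, add to $D$ the edges of $L$ outside a spanning tree.
\item[(II)] If a cap $B$ separates two vertices of $L\setminus B$ in $L$, add to $D$ the edges of $L$ which meet $B$.
\end{enumerate}
Each move shrinks $K$. The final $K$ is solid and satisfies (b). It remains to show that the moves add at most $\delta n^2/2$ faces to $D$.

In move (I) the graph $L$ contains a cycle, so $e(L)>g$ by regularity. Lemma \ref{light}(a), applied to the cone over $L$, gives $v(L)\ge(1-\epsilon')e(L)$. The move thus adds $b_1(L)\le2\epsilon'e(L)$ faces to $D$, and all $e(L)$ faces of the cone then leave the core. So these moves add at most $2\epsilon'|Y|\le\delta n^2/4$ faces in total.

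In move (II) the two vertices lie in different components $U,U'$ of the graph left after the deletion, and both components are disjoint from $B$. We claim that each has at least $g/2$ edges. Let $\bar B$ be the union of the edges of $\Lk_{Y^\circ}(u)$ meeting $B$. The graph $U\cup\bar B$ is connected and contains an edge of $L$. Suppose that it is a tree. Since $L$ has minimum degree at least two, at least two edges of $L$ leave the subtree $U$, and both meet $B$. This is impossible in a tree, because $B$ is connected and disjoint from $U$. So $U\cup\bar B$ contains a cycle, and regularity gives $e(U)>g-\Delta\ge g/2$. The same holds for $U'$.

For a fixed $u$, maintain a family of disjoint edge sets of the link, initially empty. At each move (II) at $u$, discard the member containing $L$, if there is one, and insert the edge sets of $U$ and $U'$. Every later link component is contained in a member or is disjoint from all members, so the members stay disjoint. The family grows at each move, and its members have at least $g/2$ edges. Hence there are at most $2cn/g$ moves (II) at $u$. Altogether these moves add at most $2c\Delta n^2/g\le\delta n^2/4$ faces.
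\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Lemma \ref{prune} with $\epsilon<cx^3/6$, so that $K$ is nonempty. By Theorem \ref{oneend}, a strong component of $K$ yields a finitely generated one-ended subgroup of $\pi_1(Y)$. Subgroups of free groups are free, and no free group is one-ended. So $\pi_1(Y)$ is not free. Its cohomological dimension is at most two by Theorem \ref{metric}. It equals two because finitely generated groups of dimension at most one are free \cite{St}.
\end{proof}

\section{The giant free factor: proof of Theorem \ref{main2}}

We first show that the core cannot be cut into two closed pieces by deleting few faces.

\begin{lemma}\label{conn}
There is $\epsilon_0>0$ such that a.a.s.\ every closed $K\subset Y^\circ$ with $|C\setminus K|\le\epsilon_0n^2$ is strongly connected.
\end{lemma}

\begin{proof}
Write $Y=Y_1\cup Y_2$ with independent $Y_1\in Y(n,c'/n)$ and $Y_2\in Y(n,p_2)$, where $\gamma<c'<c$ and $p_2\ge(c-c')/n$. By Corollary \ref{core} we can fix $c'$ so that the core $C_1$ of $Y_1$ satisfies $|C\setminus C_1|\le\tau_0n^2/2$, a.a.s. Let $q'>0$ be the value of $q$ at $c'$.

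Suppose that $K$ is not strongly connected. Colour an edge of $C_1$ red if it lies in a chosen strong component of $K$, and blue otherwise. Call a triangle of the 1-skeleton of $C_1$ {\it mixed} if it has edges of both colours. No mixed triangle is a face of $K$, so
\begin{equation}\label{mixed}
\text{at most }\epsilon_0n^2\text{ mixed triangles are faces of }C.
\end{equation}
By Corollary \ref{covers}, every strong component of $K$ has at least $\tau_0n^2/2$ faces in $C_1$. By the local law there is a constant $b$ such that at most $\tau_0n^2/4$ faces of $Y$ have an edge lying in more than $b$ faces. So each colour is used at least $\tau_1n^2$ times, where $\tau_1=\tau_0/(4b)$.

We claim that any colouring using each colour at least $\tau_1n^2$ times has at least $\tau_2n^3$ mixed triangles, where $\tau_2>0$ depends only on $\tau_1$ and $q'$. Give each vertex $u$ the majority colour of its edges, and let $m_u$ be its number of edges of the other colour. If $\sum m_u<\tau_1n^2/2$, then each colour occurs on at least $\tau_1n^2/2$ edges with both ends of that colour. Both vertex classes then have at least $\sqrt{\tau_1}\,n$ elements. By Corollary \ref{core} at least $(q'\tau_1-o(1))n^2$ edges join them, and each is counted in $\sum m_u$. In either case $\sum m_u\ge q'\tau_1n^2/2$. Now apply Corollary \ref{core} to the red and the blue neighbourhood of each vertex. This gives at least $\frac{q'}2\sum m_u^2-o(n^3)$ mixed triangles, and the claim follows from the Cauchy--Schwarz inequality.

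Condition on $Y_1$. By Corollary \ref{covers} applied to $Y_1$, the complex $C_1$ has $O(\log n)$ strong components. A colouring is determined by the mixed faces of $C_1$, the colours of their edges, and the colour of one edge in each strong component. So at most $\exp(\kappa n^2)$ colourings have at most $\epsilon_0n^2$ mixed faces in $C_1$, where $\kappa\to0$ as $\epsilon_0\to0$.

Put $\tau_3=(c-c')\tau_2$. For a colouring as in the claim, $Y_2$ contains at least $\tau_3n^2/2$ mixed triangles, except with probability $\exp(-\tau_3n^2/8)$. All of them are faces of $C$, because their edges lie in the closed complex $C_1$. If $\epsilon_0<\tau_3/2$ and $\kappa<\tau_3/8$, then a.a.s.\ no such colouring satisfies (\ref{mixed}).
\end{proof}

We use the following standard facts, see \cite{SW}. By Grushko's theorem, a finitely generated group is a free product $G_1*\dots*G_j*F_r$ in which the $G_i$ are nontrivial, freely indecomposable and not infinite cyclic; the numbers $j,r$ and the groups $G_i$ are unique. If the group is torsion-free, the $G_i$ are one-ended by Stallings' theorem. By Kurosh's theorem, every one-ended subgroup is conjugate into some $G_i$.

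\begin{proof}[Proof of Theorem \ref{main2}]
Write $\pi_1(Y^\circ)=G_1*\dots*G_j*F_r$ as above. Fix a positive $\epsilon<\min(\epsilon_0,\tau_0,cx^3/6)$ and take $K$ from Lemma \ref{prune}. By Lemma \ref{conn} and Theorem \ref{oneend}, the image of $\pi_1(K^*)$ is one-ended. So it is conjugate into one of the factors, say $G_1$.

{\it Uniqueness of the one-ended factor.} Suppose that $j\ge2$, and let $Y'$ be the cover of $Y^\circ$ with fundamental group $G_2$. The group $G_2$ is finitely presented, so some map from a finite complex to $Y'$ induces an isomorphism of fundamental groups. Its image lies in a finite connected subcomplex. The fundamental group of this subcomplex contains $G_2$, so it is not free. Hence the subcomplex has a nonempty core $Z$.

The projection of $Z$ is closed, so it lies in $C$. Let $Z_K$ be the set of faces of $Z$ over $K$. Corollary \ref{covers} with $N=C\setminus K$ gives
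\begin{equation}\label{lower}
|Z_K|\ge|Z|/20.
\end{equation}

Let $z$ be a vertex of a face of $Z_K$. The corresponding component of $\Lk_Z(z)$ contains a cycle. The cone over it embeds in $Y$ and contains a $g$-regular face, so it has more than $g$ faces. Thus $v(Z_K)\le3|Z|/g$. Split each vertex of $Z_K$ according to the components of the link of its image in $K$. The resulting complex $Z^*$ has at most $3M|Z|/g$ vertices, and its map to $Y^\circ$ factors through both $K^*$ and $Y'$. Conjugates of $G_1$ and of $G_2$ intersect trivially, so this map lifts to $\tilde Y$ on every component of $Z^*$.

Assign each face of $Z^*$ to one of its vertices whose lift is farthest from $o$. By (G1), the faces assigned to a given vertex correspond to distinct edges of a link of $K$, all meeting one cap. There are at most $\Delta$ of them. Therefore
$$|Z_K|\le3\Delta M|Z|/g<|Z|/20,$$
which contradicts (\ref{lower}). So $j=1$. The group $G=G_1$ is torsion-free and hyperbolic, being a free factor of such a group.

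{\it The rank.} The complex $Y$ collapses to a complex $C^+$ which consists of $C$, all the vertices, and
$$s=\binom n2-e(C)-(|Y|-|C|)$$
further edges. By Corollary \ref{core}, $s=(\rho(c)+o(1))\binom n2$. The group $\pi_1(C^+)$ has a free factor which is free of rank at least $s-n$. So $r\ge s-n$.

The retraction $\pi_1(Y)\to F_r$ kills the image of $\pi_1(K^*)$. Hence $r$ is at most the dimension of the cokernel of $H_1(K^*;\mathbb Q)\to H_1(C^+;\mathbb Q)$. One obtains $K$ from $K^*$ by at most $Mn$ identifications of vertices, and $C^+$ has at most $s+3\epsilon n^2$ edges outside $K$. Thus $r\le s+3\epsilon n^2+Mn$. Since $\epsilon$ can be taken arbitrarily small, $r=(\rho(c)+o(1))\binom n2$.
\end{proof}

\begin{remark}{\rm
Since $Y^\circ$ is aspherical, Theorem \ref{main2} gives
$$\chi(G)=\chi(Y^\circ)+r=\Big(\frac{cx^3}3-q+o(1)\Big)\binom n2.$$
The coefficient is negative for $\gamma<c<c_2$ and positive for $c>c_2$, see \cite{LP2}. Thus $G$ appears at $\gamma$, and its Euler characteristic changes sign at $c_2$. In \cite{HKP} it is suggested that a giant free factor with property (T) is born at $c_2$. By Theorem \ref{main2} the only candidate is $G$. For $\gamma<c<c_2$ its first Betti number is of order $n^2$, so no such factor exists in that range. Whether $G$ has property (T) for $c>c_2$ is not decided here.
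}\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} L. Aronshtam, N. Linial, {\it The threshold for $d$-collapsibility in random complexes}, Random Structures Algorithms 48 (2016).

\bibitem{ALLM} L. Aronshtam, N. Linial, T. \L uczak, R. Meshulam, {\it Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. 49 (2013); arXiv:1010.1400.

\bibitem{BHK} E. Babson, C. Hoffman, M. Kahle, {\it The fundamental group of random 2-complexes}, J. Amer. Math. Soc. 24 (2011).

\bibitem{BMM} N. Brady, J. McCammond, J. Meier, {\it Local-to-asymptotic topology for cocompact CAT(0) complexes}, Topology Appl. 131 (2003).

\bibitem{BH} M. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CGW} F. Chung, R. Graham, R. Wilson, {\it Quasi-random graphs}, Combinatorica 9 (1989).

\bibitem{CF} A. Costa, M. Farber, {\it The asphericity of random 2-dimensional complexes}, Random Structures Algorithms 46 (2015).

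\bibitem{CFK} A. Costa, M. Farber, T. Kappeler, {\it Topology of random 2-complexes}, arXiv:1006.4229.

\bibitem{HKP} C. Hoffman, M. Kahle, E. Paquette, {\it Spectral gaps of random graphs and applications}, arXiv:1201.0425.

\bibitem{LM} N. Linial, R. Meshulam, {\it Homological connectivity of random 2-complexes}, Combinatorica 26 (2006).

\bibitem{LP1} N. Linial, Y. Peled, {\it On the phase transition in random simplicial complexes}, Ann. of Math. 184 (2016).

\bibitem{LP2} N. Linial, Y. Peled, {\it Random simplicial complexes: around the phase transition}, arXiv:1609.00914.

\bibitem{N} A. Newman, {\it Freeness of the random fundamental group}, J. Topol. Anal., doi:10.1142/S1793525319500468; arXiv:1601.07520.

\bibitem{R} O. Riordan, {\it The $k$-core and branching processes}, Combin. Probab. Comput. 17 (2008).

\bibitem{SW} P. Scott, C. T. C. Wall, {\it Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979.

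\bibitem{St} J. Stallings, {\it On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968).

\end{thebibliography}
\end{document}
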